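\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathsf K}
\newcommand{\Fr}{\mathsf F}
\newcommand{\g}{\mathsf g}
\newcommand{\f}{\mathsf f}
\newcommand{\s}{\mathsf s}
\renewcommand{\d}{\mathsf d}
\newcommand{\be}{\beta}
\newcommand{\tl}{\tilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\dettwo}{\operatorname{det}_2}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
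\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[A cavity proof for diffusive log/Riesz gases]{A cavity proof of the partition-function estimates for diffusive log/Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Delgadino, Gvalani, and Rosenzweig on repulsive logarithmic and Riesz gases at fixed temperature: for $0\le\s<\d/2$, the modulated partition function is bounded uniformly in the number of particles and converges, with a rate, to a limit given by a Carleman--Fredholm determinant. Both assertions come from one exact formula for the derivative of the free energy, obtained by conditioning on all particles but one and inserting a resolvent of the interaction operator. A large resolvent parameter gives the bound, and a parameter equal to the inverse temperature gives the limit. The kernel is never truncated, and no decoupling inequality, tail estimate, or cluster expansion is used. For $\s>0$, the argument also replaces the known logarithmic rate by an algebraic one.
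\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles $X_N=(x_1,\ldots,x_N)$ in $\R^\d$ with energy and canonical partition function
\begin{equation}\label{eq:canonical}
\mathcal H_N(X_N)\coloneqq\frac1N\sum_{i<j}\g(x_i-x_j)+\sum_{i=1}^NV(x_i),
\qquad
\mathcal Z_{N,\be}\coloneqq\int e^{-\be\mathcal H_N}\dd X_N,
\end{equation}
where $V$ is an external potential and
\begin{equation}\label{eq:g}
\g(x)\coloneqq
\begin{cases}
-\log|x|,&\s=0,\\
\frac1\s|x|^{-\s},&\s>0.
\end{cases}
\end{equation}
The inverse temperature $\be$ does not vary with $N$. Mean-field theory predicts the order-$N$ part of $\log\mathcal Z_{N,\be}$, and the modulated partition function measures what this prediction leaves out. Uniform bounds on it allow one to exchange a product measure for a Gibbs measure at bounded entropy cost, which is how they enter recent work on singular mean-field limits \cite{DG25,DJ26,WZ26,DGR26,FW26}.

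The main theorem of Delgadino, Gvalani, and Rosenzweig \cite[Theorem~2.1]{DGR26} states that, when $\g$ is locally square-integrable, the modulated partition function is bounded in $N$ at every temperature and converges quantitatively to an explicit limit. We prove this theorem in full by an elementary computation with the conditional law of one particle. Apart from the spectral theorem and standard facts of integration, the only result we quote is the Marcinkiewicz--Zygmund inequality for sums of independent real random variables, and it is needed only for the rate.

Section~\ref{sec:main} contains the statements, a comparison with the existing proofs, and an outline of the argument.

\section{Main results and proof strategy}\label{sec:main}

\subsection{Modulated normalization for log/Riesz gases}

Our standing assumptions are those of \cite{DGR26}: $0\le\s<\d/2$, the background $\mu$ is a probability measure on $\R^\d$ with bounded density, and
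\begin{equation}\label{eq:logenergy}
\iint\bigl|\log|x-y|\bigr|\dd\mu(x)\dd\mu(y)<\infty\qquad\text{if }\s=0.
\end{equation}
The potential, the energy, and the centered kernel are
\[
h_\mu\coloneqq\g*\mu,\qquad
I_\mu\coloneqq\frac12\int h_\mu\dd\mu,\qquad
\tl\g(x,y)\coloneqq\g(x-y)-h_\mu(x)-h_\mu(y)+2I_\mu.
\]
Throughout, $\E$ denotes expectation under $\mu^{\otimes N}$. The modulated energy and the modulated partition function are
\begin{equation}\label{eq:K}
\Fr_N\coloneqq\frac1{N^2}\sum_{i<j}\tl\g(x_i,x_j)-\frac1{N^2}\sum_{i=1}^Nh_\mu(x_i)+\frac{I_\mu}N,
\qquad
\K_{N,\be}(\mu)\coloneqq\E\bigl[e^{-\be N\Fr_N}\bigr].
\end{equation}
For a nonnegative Hilbert--Schmidt operator $T$ with eigenvalues $(\lambda_j)$, the Carleman--Fredholm determinant is
\[
\dettwo(\Id+\be T)\coloneqq\prod_j(1+\be\lambda_j)e^{-\be\lambda_j}\in(0,1].
\]
Lemma~\ref{lem:kernel} below shows that the operator $T_\mu$ on $L^2(\mu)$ with kernel $\tl\g$ is of this kind, and we put
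\[
\K_{\infty,\be}(\mu)\coloneqq e^{\be I_\mu}\dettwo(\Id+\be T_\mu)^{-1/2}.
\]

\subsection{Partition-function estimates}

\begin{thm}[Repulsive log/Riesz kernels]\label{thm:main}
Under the standing assumptions, the following hold for every $\be\ge0$.
\begin{enumerate}[(i)]
\item \emph{(Uniform bound.)} $\sup_{N\ge1}\K_{N,\be}(\mu)<\infty$.
\item \emph{(Quantitative convergence.)} Let $0<\alpha\le\frac12$ satisfy $2\s(1+\alpha)<\d$. If $\s=0$, suppose also that $h_\mu\in L^4(\mu)$. Then there is $C<\infty$ such that
\begin{equation}\label{eq:rate}
\bigl|\K_{N,\be}(\mu)-\K_{\infty,\be}(\mu)\bigr|\le CN^{-\alpha}
\qquad\text{for all }N\ge1.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}[Comparison with {\cite[Theorem~2.1]{DGR26}}]
Part (i) is the same statement. For $\s>0$, the rate in \cite{DGR26} is $(\log(e+N))^{-(\d-2\s)/(2\s)}$, which follows from \eqref{eq:rate} with any permitted $\alpha$. For $\s=0$, the rate there is $(e+N)^{-c}$ for some $c=c(\be,\mu)>0$, under the hypotheses $e^{-4\be h_\mu}\in L^1(\mu)$ and $\tl\g\in L^2(\mu^{\otimes2})$. If $\be=0$, there is nothing to prove. If $\be>0$, the first hypothesis implies $h_\mu\in L^4(\mu)$, because $h_\mu$ is bounded above (Lemma~\ref{lem:kernel}), and \eqref{eq:rate} gives $c=\frac12$. The second hypothesis turns out to be automatic. Thus Theorem~\ref{thm:main} contains that theorem in all cases.
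\end{remark}

The proof uses only three properties of $\tl\g$. Let $\mu$ be a probability measure on a standard Borel space. We call a symmetric measurable kernel $w\in L^2(\mu^{\otimes2})$ \emph{admissible} if
\begin{enumerate}[({A}1)]
\item for every $x$, the function $w_x\coloneqq w(x,\cdot)$ lies in $L^2(\mu)$ and has mean zero;
\item $w\ge-b$ for some constant $b\ge0$;
\item the operator $T$ on $L^2(\mu)$ with kernel $w$ is nonnegative.
\end{enumerate}
The value $+\infty$ is allowed on a null set. Define
\begin{equation}\label{eq:Z}
H_N\coloneqq\frac1N\sum_{i<j}w(x_i,x_j),\qquad Z_N(\be)\coloneqq\E\bigl[e^{-\be H_N}\bigr].
\end{equation}

\begin{thm}[Admissible kernels]\label{thm:abstract}
Let $w$ be admissible, let $\be\ge0$, and set $L\coloneqq\be e^{\be b}$.
\begin{enumerate}[(i)]
\item For all $N\ge1$,
\[
0\le\log Z_N(\be)\le\tfrac32L^2\bigl(1+L\|T\|_{\op}\bigr)\|w\|_{L^2(\mu^{\otimes2})}^2.
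\]
\item Let $0<\alpha\le\frac12$, and suppose that $m\coloneqq\sup_x\|w_x\|_{L^q(\mu)}<\infty$ for some $q\in(2+2\alpha,\infty)$. Then there is $C=C(\be,b,m,q,\alpha)$ such that, for all $N\ge1$,
\[
\bigl|Z_N(\be)-\dettwo(\Id+\be T)^{-1/2}\bigr|\le CN^{-\alpha}.
\]
\end{enumerate}
\end{thm}

\subsection{Relation to previous work}

For regular interactions, the determinant limit is classical \cite{BB90}, and Jabin and Wang \cite{JW18} proved a uniform bound for centered kernels under a smallness condition. Grotto and Romito \cite{GR20} treated the logarithmic kernel on the two-dimensional torus, and Delgadino and Gvalani \cite{DG25} obtained the uniform bound for logarithmic kernels with general bounded backgrounds. Duerinckx and Jabin \cite{DJ26} proved the bound and the limit for square-integrable kernels on the torus at small $\be$, by a cluster expansion.

We know of two proofs that reach every $\be$ and every $\s<\d/2$. In \cite{DGR26}, the kernel is cut in space and in frequency, the spatial scale depending on $N$ and on the level in a layer-cake formula. The remaining piece is handled by the decoupling theorem of de la Pe\~na and Montgomery-Smith \cite{dPMS95} and the tail inequality of Gin\'e, Lata\l a, and Zinn \cite{GLZ00}. The rate then requires a second argument, based on a Hubbard--Stratonovich expansion for the truncated kernel. Independently, Wang and Zhao \cite{WZ26} combine a heat-kernel decomposition with a Mayer--Penrose expansion, and deduce the limit from the limit theorem for degenerate $U$-statistics. Their convergence statement has no rate, and for $\s=0$ they assume a stretched-exponential moment of $\mu$. On the other hand, they find the sharp growth in $\be$, which our argument does not. Both proofs treat a regular part and a singular part of the kernel by different methods. Here the whole kernel is treated at once, and the bound and the rate come from the same identity.

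Several of our ingredients are borrowed. Singling out one particle is the cavity method \cite{Tal11}. Bounding the logarithmic derivative of a Laplace transform through one-coordinate conditional laws is in the spirit of Chatterjee's exchangeable-pair approach to concentration \cite{Cha07}. Conditional laws are also central to the work of Ren and Wang \cite{RW24} on mean-field Gibbs measures. Inverting the linearized mean-field operator and integrating in a parameter is familiar from loop equations \cite{Joh98,BGK15}, and \cite{DGR26} mentions ongoing work on sharper rates by Stein's method. Inequality \eqref{eq:angle} is a crude form of Kantorovich's inequality. The weight in the proof of Lemma~\ref{lem:kernel} imitates the passage to the chordal distance on the sphere, as in \cite{Har12}. The one-body reduction in Section~\ref{sec:proof} follows \cite{DGR26}. What we have not seen elsewhere is the use of the resolvent with a free parameter in Proposition~\ref{prop:identity}, and the observation that a large parameter gives the error term a sign.

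\subsection{Proof strategy and logical structure}

At inverse temperature $t$, the derivative of $\log Z_N$ is $-N/2$ times the average of $u(x_1)$, where $u$ is the potential created by the other particles. For a parameter $a\ge0$, write $u=v+aTv$. We average $v(x_1)$ using the conditional density $\rho$ of $x_1$, which gives $(v,\rho-1)$. We average $aTv(x_1)$ using exchangeability, which gives the nonnegative quantity $a(u,v)$, up to terms of order $1/N$. Everything therefore depends on
\[
(v,\rho-1)+a(u,v).
\]
The first term is at most of order $\sqrt a\,(u,v)$ for large $a$, so the sum is then nonnegative for every configuration. This is the uniform bound. For $a=t$, the approximation $\rho-1\approx-tu$ makes the two terms cancel to leading order. This is the determinant limit.

\subsection{Organization of the paper}

Section~\ref{sec:cavity} proves Theorem~\ref{thm:abstract}. Section~\ref{sec:kernel} checks that $\tl\g$ is admissible, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:open} gives one consequence and two questions.

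\subsection{Statement on AI use}

This paper was written by an AI system, Anthropic's Claude. It has not been refereed or formally verified.

\section{A cavity identity for degenerate \texorpdfstring{$U$}{U}-statistics}\label{sec:cavity}

In this section, $w$ is admissible, $0\le t\le\be$, and
\[
M\coloneqq e^{\be b},\qquad L=\be M.
\]
We assume $N\ge2$, since $Z_1\equiv1$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\mu)$ and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. The Gibbs average is
\[
\langle F\rangle\coloneqq Z_N(t)^{-1}\,\E\bigl[Fe^{-tH_N}\bigr].
\]
Since $\E[H_N]=0$, Jensen's inequality gives $Z_N\ge1$. For fixed $N$, the Gibbs density is bounded by (A2). Hence all the averages below are finite, and $Z_N$ is $C^1$ with $(\log Z_N)'(t)=-\langle H_N\rangle$.

\subsection{The identity}

Define the following functions of one variable, which depend on $x_2,\ldots,x_N$:
\[
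u\coloneqq\frac1N\sum_{j=2}^Nw_{x_j},\qquad
\rho\coloneqq\frac{e^{-tu}}z,\qquad\text{where }z\coloneqq\int e^{-tu}\dd\mu.
\]
The difference $H_N-u(x_1)$ does not involve $x_1$. So $\rho\,\mu$ is the conditional law of $x_1$ given the other particles, that is,
\begin{equation}\label{eq:conditional}
\av{f(x_1)}=\av{(f,\rho)}
\end{equation}
for every integrable $f$, which may itself depend on $x_2,\ldots,x_N$.

The function $u$ has mean zero and satisfies $u\ge-b$. In particular, $z\ge1$ by Jensen's inequality, and
\begin{equation}\label{eq:rho}
0\le\rho\le M,\qquad
\|\rho-1\|_2\le\|\rho-z^{-1}\|_2\le\|e^{-tu}-1\|_2\le L\|u\|_2.
\end{equation}
Here we used that the mean of $\rho$, namely $1$, is its best constant approximation in $L^2(\mu)$, and that $y\mapsto e^{-ty}$ is $L$-Lipschitz on $[-b,\infty)$.

For $a\ge0$, set
\[
J\coloneqq(\Id+aT)^{-1},\qquad v\coloneqq Ju,\qquad k(x,y)\coloneqq(w_x,Jw_y).
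\]
By (A3), $J$ is self-adjoint with spectrum in $[(1+a\|T\|_{\op})^{-1},1]$. Thus
\begin{equation}\label{eq:k}
\|v\|_2\le\|u\|_2,\qquad |k(x,y)|\le\|w_x\|_2\|w_y\|_2.
\end{equation}
In particular, $k$ is finite on the diagonal, however singular $w$ is there.

\begin{prop}[Cavity identity]\label{prop:identity}
For every $a\ge0$,
\begin{equation}\label{eq:identity}
2(\log Z_N)'(t)
=a\,\frac{N-1}N\av{k(x_1,x_1)-2k(x_1,x_2)}-N\av{(v,\rho-1+au)}.
\end{equation}
\end{prop}

\begin{proof}
We have $u=v+aTv$. Since $T1=0$, the function $v$ has mean zero. By exchangeability and \eqref{eq:conditional},
\begin{equation}\label{eq:split}
-2(\log Z_N)'(t)=N\av{u(x_1)}=N\av{(v,\rho-1)}+aN\av{(Tv)(x_1)}.
\end{equation}
Moreover,
\[
(Tv)(x_1)=(w_{x_1},v)=\frac1N\sum_{j=2}^Nk(x_1,x_j),
\qquad
(u,v)=\frac1{N^2}\sum_{i,j=2}^Nk(x_i,x_j).
\]
Using exchangeability again,
\begin{align}
N\av{(Tv)(x_1)}&=(N-1)\av{k(x_1,x_2)},\label{eq:Tv}\\
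N\av{(u,v)}&=\frac{N-1}N\av{k(x_1,x_1)+(N-2)k(x_1,x_2)}.\notag
\end{align}
Subtracting, we get
\[
N\av{(Tv)(x_1)}=N\av{(u,v)}-\frac{N-1}N\av{k(x_1,x_1)-2k(x_1,x_2)},
\]
and substitution into \eqref{eq:split} gives \eqref{eq:identity}.
\end{proof}

\subsection{Uniform bound}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(i)]
Take $a\coloneqq L(1+L\|T\|_{\op})$. Since $L\le a$, we have
\[
L^2(1+a\|T\|_{\op})\le aL+aL^2\|T\|_{\op}=a^2.
\]
The bounds on the spectrum of $J$ give $\|v\|_2^2\le(u,v)$ and $\|u\|_2^2\le(1+a\|T\|_{\op})(u,v)$. Together with \eqref{eq:rho}, they yield
\begin{equation}\label{eq:angle}
|(v,\rho-1)|\le L\|u\|_2\|v\|_2\le L\sqrt{1+a\|T\|_{\op}}\;(u,v)\le a\,(u,v).
\end{equation}
Hence $(v,\rho-1+au)\ge0$ for every configuration, and the last term of \eqref{eq:identity} can be dropped. By \eqref{eq:k}, exchangeability, \eqref{eq:conditional}, and $\rho\le M$,
\[
2(\log Z_N)'(t)\le3a\av{\|w_{x_1}\|_2^2}\le3aM\|w\|_{L^2(\mu^{\otimes2})}^2.
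\]
Integrate over $t\in[0,\be]$, using $Z_N(0)=1$ and $\be M=L$.
\end{proof}

\subsection{Regularized determinant limit}

We use the Marcinkiewicz--Zygmund inequality \cite[Section~10.3]{CT97}: if $q\ge2$ and $Y_1,\ldots,Y_n$ are independent centered real random variables, then $\E|\sum_jY_j|^q\le C_q\,\E[(\sum_jY_j^2)^{q/2}]$. For identically distributed variables, it follows by convexity that
\begin{equation}\label{eq:MZ}
\E\Bigl|\sum_{j=1}^nY_j\Bigr|^q\le C_q\,n^{q/2}\,\E|Y_1|^q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}(ii)]
We now take $a\coloneqq t$ in \eqref{eq:identity}. Put $p\coloneqq2+2\alpha$, so that $2<p\le3$ and $p<q$. The constants $C$ depend only on $\be,b,m,q,\alpha$. Since $\|w_x\|_2\le m$ for all $x$,
\begin{equation}\label{eq:bounded}
|k|\le m^2,\qquad \|Tv\|_\infty\le m\|v\|_2\le m\|u\|_2.
\end{equation}

\step{Step 1: Size of the cavity field.}
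For each fixed $x$, \eqref{eq:MZ} gives $\E|u(x)|^q\le CN^{-q/2}$, and therefore $\E\|u\|_q^q\le CN^{-q/2}$. Let $r\coloneqq q/(q-p)$. By $Z_N\ge1$, H\"older's inequality, and part (i),
\begin{equation}\label{eq:moment}
\av{\|u\|_p^p}\le Z_N(rt)^{1/r}\bigl(\E\|u\|_q^q\bigr)^{p/q}\le CN^{-p/2}.
\end{equation}
In particular, $\langle\|u\|_2\rangle\le CN^{-1/2}$.

\step{Step 2: The last term of the identity.}
Let $\varphi\coloneqq e^{-tu}-1+tu$. Since $u\ge-b$ and $1\le p-1\le2$,
\[
0\le\varphi\le C\min\{|u|,u^2\}\le C|u|^{p-1}.
\]
We have $z=1+\int\varphi\dd\mu$ and $z\rho=1-tu+\varphi$, so
\[
\rho-1+tu=\varphi-\rho\int\varphi\dd\mu.
\]
With $p'=p/(p-1)$, this gives $\|\rho-1+tu\|_{p'}\le(1+M)\|\varphi\|_{p'}\le C\|u\|_p^{p-1}$. Also, $v=u-tTv$ and \eqref{eq:bounded} give $\|v\|_p\le C\|u\|_p$. By H\"older's inequality and \eqref{eq:moment},
\[
N\av{|(v,\rho-1+tu)|}\le CN\av{\|u\|_p^p}\le CN^{-\alpha}.
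\]

\step{Step 3: The first term of the identity.}
By \eqref{eq:Tv} and \eqref{eq:bounded},
\[
\frac{N-1}N\bigl|\av{k(x_1,x_2)}\bigr|\le m\av{\|u\|_2}\le CN^{-1/2}.
\]
By \eqref{eq:conditional}, \eqref{eq:bounded}, and \eqref{eq:rho},
\[
\Bigl|\frac{N-1}N\av{k(x_1,x_1)}-\int k(x,x)\dd\mu(x)\Bigr|
\le\frac{m^2}N+m^2\av{\|\rho-1\|_2}\le CN^{-1/2}.
\]
Let $(e_j)$ be an orthonormal basis of $L^2(\mu)$ with $Te_j=\lambda_je_j$. Then $(w_x,e_j)=\lambda_je_j(x)$ for $\mu$-a.e.\ $x$, so
\[
\int k(x,x)\dd\mu(x)=\sum_j\int\frac{(w_x,e_j)^2}{1+t\lambda_j}\dd\mu(x)=\sum_j\frac{\lambda_j^2}{1+t\lambda_j}.
\]

\step{Step 4: Conclusion.}
Since $\alpha\le\frac12$, Steps 2 and 3 turn \eqref{eq:identity} into
\[
\Bigl|2(\log Z_N)'(t)-\sum_j\frac{t\lambda_j^2}{1+t\lambda_j}\Bigr|\le CN^{-\alpha},\qquad0\le t\le\be.
\]
The integral of the sum over $[0,\be]$ is $\sum_j(\be\lambda_j-\log(1+\be\lambda_j))=-\log\dettwo(\Id+\be T)$. Hence
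\[
\Bigl|\log Z_N(\be)+\tfrac12\log\dettwo(\Id+\be T)\Bigr|\le CN^{-\alpha}.
\]
Both logarithms are bounded by $C$, by part (i), so we may exponentiate.
\end{proof}

\section{Pointwise estimates for the log/Riesz kernels}\label{sec:kernel}

Although $-\log|x-y|$ is unbounded below, its centered version is not. This allows the logarithmic and Riesz cases to be treated together.

\begin{lemma}[Admissibility]\label{lem:kernel}
Under the standing assumptions:
\begin{enumerate}[(i)]
\item $h_\mu$ is bounded above and $\tl\g$ is admissible.
\item Let $2\le q<\infty$ with $\s q<\d$. If $\s=0$, suppose that $h_\mu\in L^q(\mu)$. Then $h_\mu\in L^q(\mu)$ and $\sup_x\|\tl\g(x,\cdot)\|_{L^q(\mu)}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Size.}
Write $\g=\f-\ell$, where $\f\coloneqq\g$ and $\ell\coloneqq0$ if $\s>0$, while
\[
\f(x)\coloneqq\log(1+|x|^{-1}),\qquad\ell(x)\coloneqq\log(1+|x|)\qquad\text{if }\s=0.
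\]
The function $\f$ is nonnegative and is bounded outside the unit ball. As $\mu$ has bounded density,
\begin{equation}\label{eq:f}
\sup_x\|\f(x-\cdot)\|_{L^r(\mu)}<\infty\qquad\text{whenever }1\le r<\infty\text{ and }\s r<\d.
\end{equation}
This includes $r=2$. The function $\ell$ is nonnegative, even, and subadditive, so
\begin{equation}\label{eq:ell}
|\ell(x)-\ell(y)|\le\ell(x-y)\le\ell(x)+\ell(y).
\end{equation}
By \eqref{eq:logenergy} and \eqref{eq:f}, $\ell(\cdot-y)\in L^1(\mu)$ for some $y$. Then $\ell\in L^1(\mu)$ by \eqref{eq:ell}.

Set $G(x,y)\coloneqq\g(x-y)+\ell(x)+\ell(y)$. By \eqref{eq:ell},
\begin{equation}\label{eq:G}
0\le G(x,y)\le\f(x-y)+2\min\{\ell(x),\ell(y)\}.
\end{equation}
Integrating in $y$, we find $B<\infty$ such that, for all $x$,
\[
0\le G_\mu(x)\coloneqq\int G(x,y)\dd\mu(y)=h_\mu(x)+\ell(x)+\int\ell\dd\mu\le B.
\]
Thus $h_\mu\le B$, and $h_\mu+\ell$ is bounded. Centering removes functions of one variable, so
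\[
\tl\g(x,y)=G(x,y)-G_\mu(x)-G_\mu(y)+\int G_\mu\dd\mu.
\]
Therefore $G-2B\le\tl\g\le G+B$, which gives (A2) with $b=2B$.

The remaining integrability statements follow from \eqref{eq:f} and \eqref{eq:G} by bounding the minimum in three ways. The bound $\ell(x)$ gives $\tl\g(x,\cdot)\in L^2(\mu)$ for every $x$, and hence (A1). The bound $\sqrt{\ell(x)\ell(y)}$ gives $\tl\g\in L^2(\mu^{\otimes2})$. Under the hypotheses of (ii), both $\ell$ and $h_\mu$ lie in $L^q(\mu)$, because their sum is bounded and one of them does. The bound $\ell(y)$ then gives (ii).

\step{Step 2: Positivity.}
Since $T_\mu$ is bounded and $T_\mu1=0$, it suffices to show that $(f,T_\mu f)\ge0$ for bounded $f$ of mean zero. For such $f$,
\[
(f,T_\mu f)=\iint\g(x-y)f(x)f(y)\dd\mu(x)\dd\mu(y).
\]
Insert the classical formula (the Gamma integral for $\s>0$, Frullani's integral for $\s=0$)
\[
\g(x)=\frac1{2\Gamma(1+\s/2)}\int_0^\infty\bigl(e^{-\tau|x|^2}-\mathbf 1_{\{\s=0\}}e^{-\tau}\bigr)\tau^{\s/2-1}\dd\tau,\qquad x\ne0.
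\]
For each $x$, the integrand has one sign, and $\g(x-y)\in L^1(\mu^{\otimes2})$, so Fubini's theorem applies. The term $e^{-\tau}$ contributes nothing because $f$ has mean zero. Each Gaussian contributes a nonnegative amount because its Fourier transform is positive. This proves (A3).
\end{proof}

\section{Repulsive partition-function estimates}\label{sec:proof}

It remains to restore the one-body term in \eqref{eq:K}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_N$ and $Z_N$ be given by \eqref{eq:Z} with $w=\tl\g$, which is admissible by Lemma~\ref{lem:kernel}(i). The function $\psi\coloneqq h_\mu-2I_\mu$ has mean zero, and $A\coloneqq\sup\psi$ is finite and nonnegative. With $R_N\coloneqq\frac1N\sum_i\psi(x_i)\le A$, definition \eqref{eq:K} reads
\[
\K_{N,\be}(\mu)=e^{\be I_\mu}\,\E\bigl[e^{-\be H_N+\be R_N}\bigr].
\]
Hence $\K_{N,\be}(\mu)\le e^{\be(I_\mu+A)}Z_N(\be)$, and part (i) follows from Theorem~\ref{thm:abstract}(i).

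For part (ii), choose $q\in(2+2\alpha,4]$ with $\s q<\d$. This is possible because $2+2\alpha\le3$ and $\s(2+2\alpha)<\d$. By Lemma~\ref{lem:kernel}(ii), we have $\psi\in L^2(\mu)$, and Theorem~\ref{thm:abstract}(ii) applies. It gives
\[
\bigl|e^{\be I_\mu}Z_N(\be)-\K_{\infty,\be}(\mu)\bigr|\le CN^{-\alpha}.
\]
Finally, $|e^{\be R_N}-1|\le\be e^{\be A}|R_N|$ and $\E[R_N^2]=\|\psi\|_{L^2(\mu)}^2/N$. By the Cauchy--Schwarz inequality and Theorem~\ref{thm:abstract}(i),
\[
\bigl|\K_{N,\be}(\mu)-e^{\be I_\mu}Z_N(\be)\bigr|
\le\be e^{\be(I_\mu+A)}Z_N(2\be)^{1/2}\|\psi\|_{L^2(\mu)}N^{-1/2}\le CN^{-1/2}.
\]
Adding the last two estimates proves \eqref{eq:rate}.
\end{proof}

\begin{remark}[Dependence of constants]
The bound in Theorem~\ref{thm:main}(i) depends only on $\d$, $\s$, $\be$, $\|\mu\|_{L^\infty}$ and, if $\s=0$, on $\int\log(1+|x|)\dd\mu$. The constant in (ii) depends in addition on $\alpha$ and, if $\s=0$, on $\|h_\mu\|_{L^4(\mu)}$.
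\end{remark}

\section{Consequences and open problems}\label{sec:open}

Suppose that $\mu$ satisfies the hypotheses of Theorem~\ref{thm:main}(ii) and is a thermal equilibrium measure, that is, $\dd\mu=z_\be^{-1}e^{-\be(V+h_\mu)}\dd x$. Since $\mathcal H_N=N\Fr_N+\sum_i(V+h_\mu)(x_i)-NI_\mu$, we have $\mathcal Z_{N,\be}=(z_\be e^{\be I_\mu})^N\K_{N,\be}(\mu)$. The free-energy expansion of \cite{DGR26} therefore holds with an algebraic error:
\[
\log\mathcal Z_{N,\be}=N(\log z_\be+\be I_\mu)+\be I_\mu-\tfrac12\log\dettwo(\Id+\be T_\mu)+O(N^{-\alpha}).
\]

Two questions are left open here. First, we do not claim that the exponent in \eqref{eq:rate} is optimal. For $\s=0$, the rate expected in \cite{DGR26} is $N^{-1}$, and reaching it from \eqref{eq:identity} would require cancellations that the absolute values in our estimates discard. Second, the bound of Theorem~\ref{thm:abstract}(i) on $\log Z_N$ is exponential in $\be$, because of the estimate $\rho\le e^{\be b}$. It would be interesting to know whether \eqref{eq:identity} also yields the sharp orders $\be\log\be$ and $\be^{\d/(\d-\s)}$ found in \cite{WZ26}.

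\end{document}
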